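\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Squeezed atomic beams without a threshold and their maximal
entanglement rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a magnetic field gradient removes the oscillation threshold of a
long, undepleted Bose-Einstein condensate which emits pairs of atoms by
spin-exchanging collisions. The squeezing and the bandwidth of the emitted
beams can then both be made arbitrarily large at a fixed peak value of the
collisional coupling $g(x)$. For weak gradients their entanglement rate reaches
$0.985\sqrt{m/\hbar}\int g^{3/2}dx$. We prove that no slowly varying potential
does better, even above threshold.
\end{abstract}
\maketitle

Collisions in a Bose-Einstein condensate create correlated atoms much as a
nonlinear crystal creates correlated photons \cite{duan,pu}, and several
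experiments have observed these correlations \cite{exp}. Duan, S\o rensen, Cirac
and Zoller \cite{duan} showed how to obtain steady two-mode squeezed beams in
this way. They solved the case of fast atoms leaving a box-shaped condensate
with coupling $g_0$. The squeezing $r_\Delta$ at detuning $\Delta$ is large only
near an oscillation threshold, and their Eq.~(8) implies
$\sinh r_\Delta\le g_0/|\Delta|$. A squeezing $r$ is thus available over a band
of at most $2g_0/\sinh r$, however long the condensate is. In this letter we
remove this limitation. For condensates of arbitrary smooth shape, and without
assuming that the atoms are fast, we show that: (i) a threshold is unavoidable
if the two beams see the same potential; (ii) a field gradient removes it, and
gives any desired squeezing over a band proportional to the length of the
condensate; (iii) the resulting entanglement rate can reach the largest value
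that any slowly varying source allows.

Several related ideas are known. Beams emitted by an unstable condensate were
studied in Ref.~\cite{dennis}. The optical counterpart of Ref.~\cite{duan} is
the mirrorless parametric oscillator \cite{gatti}, and even amplifiers designed
to avoid instability can lose squeezing bandwidth at high gain
\cite{metelmann}. The idea that a linearly varying mismatch turns a parametric
instability into a finite gain is due to Rosenbluth \cite{rosenbluth}, and
chirped crystals use it to squeeze copropagating light over a broad band
\cite{horoshko}. For counterpropagating waves, however, the instability can
return when the medium is finite \cite{finite}, so that stability needs a proof.
Opposite forces on the two members of a pair also appear in the Schwinger effect
for magnons \cite{magnon} and in bosonic ladders \cite{lv}. Finally, the
entanglement of a closed unstable quadratic system grows at most at the
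Kolmogorov-Sinai rate, the sum of its positive Lyapunov exponents
\cite{bianchi}. What we add is a proof of stability and a formula for the
spectrum of a finite source with the full atomic dispersion, together with the
finding that a \emph{stable} source can deliver the whole Kolmogorov-Sinai rate
in steady beams.

We start from the one-dimensional model of Ref.~\cite{duan}, in which two
condensate atoms in the Zeeman level $|0\rangle$ collide into the levels
$|\pm1\rangle$. We leave both ends of the guide open and add a gradient to the
bias field. This exerts forces $\pm F$ on the levels $|\pm1\rangle$ and, to
first order, none on the condensate. In a frame rotating at the chemical
potential $\mu$, and in units $\hbar=2m=g_0=1$ with $g_0=\sup g$,
\begin{align}
H={}&\sum_{s=\pm1}\int\hat\phi_s^\dagger
\left[-\partial_x^2-\nu+s(b-Fx)\right]\hat\phi_s\,dx\nonumber\\
&+\int g\,(\hat\phi_{+1}^\dagger\hat\phi_{-1}^\dagger+{\rm h.c.})\,dx .
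\label{H}
\end{align}
Here $g\ge0$ is proportional to the condensate density, and $\nu=\mu-V$, where
$V$ contains the trap, the mean field and the level shifts. The function $b$
allows for further state-dependent potentials. The Heisenberg equation for
$\psi=(\hat\phi_{+1},\hat\phi_{-1}^\dagger)^T$ is
\begin{equation}
i\partial_t\psi={\cal L}\psi,\qquad {\cal L}=\sigma_3p^2+W-Fx ,
\label{L}
\end{equation}
with $p=-i\partial_x$, Pauli matrices $\sigma_j$, and
$W=b-\nu\sigma_3+ig\sigma_2$.

We call the source \emph{smooth}, of size $\ell$, if $g,\nu,b$ are fixed
functions of $X=x/\ell$ and $\tau=t/\ell$ with two properties. They are bounded
with all their derivatives, and $g,\partial_X\nu,\partial_Xb$ decay with all
their derivatives faster than any power of $X$, uniformly in $\tau$. We call it
\emph{static} if, in addition, $b=0$ and nothing depends on $\tau$.

Let $U(t)$ be the propagator of Eq.~(\ref{L}) on ordinary two-component wave
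functions. If the levels $|\pm1\rangle$ are empty at $t=0$, the state at time
$T$ is a product of two-mode squeezed states with parameters $r_j$, where
$e^{\pm r_j}$ are the singular values of $U(T)$. The logarithmic negativity
between the two levels is
\begin{equation}
E_N(T)=2\sum_jr_j=\tfrac12\|\ln U^\dagger U\|_1 ,
\label{EN}
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Steady beams carry logarithmic negativity
at the rate $\Gamma=\pi^{-1}\int r_\Delta\,d\Delta$ \cite{deng}. We will also
need the growth rate of a uniform condensate, integrated over its unstable
momenta,
\begin{equation}
J(g,\nu)=\int_{|\epsilon|<g}\sqrt{g^2-\epsilon^2}\,dp,\qquad
\epsilon=p^2-\nu .
\label{J}
\end{equation}

Our three results can now be stated precisely.

(i) \emph{The threshold.} A static source with $F=0$ and with $J>0$ somewhere
has an exponentially growing mode for all large $\ell$.

(ii) \emph{The gradient source.} Fix any $F>0$. Every smooth source is stable
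for all large $\ell$, in the sense that $\|U(t)\|$ is bounded uniformly in
$t\ge0$ and $\ell$. For analytic profiles it suffices that $\ell\ge C(1+1/F)$,
with $C$ independent of $F$. A static source emits two beams in opposite
directions. Their modes of energies $\mu\pm\Delta$ are in a pure two-mode
squeezed state, and
\begin{equation}
\lim_{\ell\to\infty}\sup_\Delta
\left|r_\Delta-R\big(g(x_\Delta),\nu(x_\Delta)\big)\right|=0,
\label{spec}
\end{equation}
where $x_\Delta=-\Delta/F$. The function $R$, defined by Eq.~(\ref{mom}) below,
satisfies for $|\nu|<g$
\begin{equation}
R\ge\frac JF-2-\ln\Big(1+\frac{g^2}{F\sqrt{g+\nu}}\Big).
\label{Rlow}
\end{equation}

(iii) \emph{The maximal rate.} Every smooth source, stable or not, obeys
\begin{equation}
\limsup_{F\to0}\,\limsup_{\ell\to\infty}\,\limsup_{T\to\infty}
\frac{E_N(T)}{\ell T}\le\sup_\tau\frac1\pi\int J\,dX ,
\label{upper}
\end{equation}
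and the same holds at $F=0$. For a given $g(x)$, the largest rate allowed by
Eq.~(\ref{upper}) is, in ordinary units,
\begin{equation}
\Gamma_*=c_*\sqrt{\frac m\hbar}\int g^{3/2}dx,\qquad c_*\simeq0.985 .
\label{opt}
\end{equation}
The static source with $\nu=u_*g$, where $u_*\simeq0.652$, attains it:
$\Gamma/\Gamma_*\to1$ when first $\ell\to\infty$ and then $F\to0$.

Let us begin with the threshold. For $F=b=0$, a solution proportional to
$e^{\eta t}$ satisfies $(\hat\epsilon-i\eta)\psi_1=-g\psi_2$ and
$(\hat\epsilon+i\eta)\psi_2=-g\psi_1$, where
$\hat\epsilon=-\partial_x^2-\nu$. Following the Birman-Schwinger method,
consider
\begin{equation}
G_\eta=\sqrt g\,(\hat\epsilon-i\eta)^{-1}\sqrt g .
\end{equation}
This operator is compact, it is continuous in $\eta>0$, and
$\|G_\eta\|\le1/\eta$. If its norm exceeds one for some $\eta$, it therefore
equals one for a larger $\eta$, at which $G_\eta G_\eta^\dagger f=f$ for some
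$f\ne0$. Then $\psi_2=-(\hat\epsilon+i\eta)^{-1}\sqrt gf$ and
$\psi_1=-(\hat\epsilon-i\eta)^{-1}g\psi_2$ obey $\sqrt g\psi_1=f$, and form a
growing mode. Now let $\chi$ be smooth, with compact support in the region
$g>0$. Since $G_\eta$ maps $g^{-1/2}(\hat\epsilon-i\eta)\chi$ to $\sqrt g\chi$,
the limit $\eta\to0$ shows that stability requires
\begin{equation}
\int g|\chi|^2dx\le\int g^{-1}|\hat\epsilon\chi|^2dx .
\label{nec}
\end{equation}
If $J>0$ somewhere, then $|\epsilon|<g$ for some $p$ on an interval of $X$. Take
$\chi=e^{ipx}\chi_0(X)$ supported there. Then
$\hat\epsilon\chi=\epsilon\chi+O(1/\ell)$, which violates Eq.~(\ref{nec}) for
large $\ell$. This proves (i). Together with Eq.~(\ref{upper}), it shows that a
long static source without a gradient either oscillates or has a vanishing
entanglement rate per unit length.

The stability in (ii) and the bound in (iii) both follow from one identity. To
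derive it we put $h=1/\ell$, so that $[X,p]=ih$, and write $\hat a$ or
${\rm Op}(a)$ for the Weyl quantization of a matrix function $a(X,p)$. Let
$\langle p\rangle=(1+p^2)^{1/2}$, and let $\omega$ be a product of powers of
$\langle X\rangle$ and $\langle p\rangle$. We write
$\hat a={\cal O}(\omega)$ if $a$ and each of its derivatives are bounded by a
multiple of $\omega$, uniformly in $h$ and $\tau$. We set
$\omega_0=\langle X\rangle^{-2}\langle p\rangle^{-2}$, and use $c,C$ for
positive constants independent of $\ell$ and $t$. We need three standard facts
\cite{semi}.

(a) If $\hat a={\cal O}(\omega)$ and $\hat a'={\cal O}(\omega')$, then
$\hat a\hat a'={\rm Op}(aa')+h{\cal O}(\omega\omega')$. For a product with $x$
or $p^2$, the Moyal series terminates and is exact.

(b) An ${\cal O}(1)$ operator has norm at most $C$. An ${\cal O}(\omega_0)$
operator has trace norm at most $C/h$.

(c) An operator $\hat a={\cal O}(\omega)$ differs by $h{\cal O}(\omega)$ from
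the coherent-state integral $\int a\,|X,p\rangle\langle X,p|\,dXdp/2\pi h$. For
$\omega=1$, it follows that $a\ge c$ implies $\hat a\ge c-Ch$. For
$\omega=\omega_0$, it follows that
$\|\hat a\|_1\le\int\|a\|_1dXdp/2\pi h+C$.

We use a local Bogoliubov transformation $S=e^{\theta\sigma_1}$ to remove the
nonresonant part of the pair creation. For $0<\delta\le1$ we choose
\begin{equation}
\theta=\tfrac14\ln\frac{\rho_-}{\rho_+},\qquad
\rho_\pm=\sqrt{(\epsilon\pm g)^2+\delta^2}.
\end{equation}
With $A=\epsilon\sigma_3+ig\sigma_2$, the anti-Hermitian part of $S^{-1}AS$ is
$i\gamma\sigma_2$, where $\gamma=g\cosh2\theta+\epsilon\sinh2\theta$. Explicitly,
\begin{equation}
\gamma=\frac{\sqrt{\rho_+\rho_-}}2
\Big(\frac{\epsilon+g}{\rho_+}-\frac{\epsilon-g}{\rho_-}\Big)\ge0 .
\label{gamma}
\end{equation}
The functions $\theta$ and $\gamma$ are smooth, vanish with $g$, and decay as
$g/p^2$ and $g/p^4$. Hence $\hat\theta,\hat\gamma={\cal O}(\omega_0)$ at fixed
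$\delta$. Let $Q=S^{-2}$. For large $\ell$ we have $c\le\hat Q\le C$, and
\begin{equation}
\partial_t(U^\dagger\hat QU)=U^\dagger DU,\quad
D=\partial_t\hat Q+i({\cal L}^\dagger\hat Q-\hat Q{\cal L}).
\end{equation}

We evaluate $D$ term by term. The force contributes exactly
${\rm Op}(F\partial_pQ)$. The kinetic energy contributes exactly the
quantization of
\[
ip^2[\sigma_3,Q]+hp\{\sigma_3,\partial_XQ\}
-\tfrac i4h^2[\sigma_3,\partial_X^2Q].
\]
The anticommutator involves only the diagonal part $\cosh2\theta$ of $Q$, whose
derivative is of order $\omega_0^2$. The last two terms are therefore
$h{\cal O}(\omega_0)$. Since $\hat Q-1={\cal O}(\omega_0)$, the same holds for
$\partial_t\hat Q$ and, by (a), for the corrections to the products with $W$.
The scalar $b$ cancels at leading order, and the remaining symbol is
$F\partial_pQ+i(A^\dagger Q-QA)$. Thus
\begin{equation}
D=2\,{\rm Op}\big[S^{-1}(\gamma\sigma_2-F\partial_p\theta\,\sigma_1)S^{-1}\big]
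+h{\cal O}(\omega_0),
\label{D}
\end{equation}
with a remainder independent of $F$.

We can now prove stability. The force moves both components of $\psi$ toward
larger $p$, so a wave packet passes through the amplifying momenta only once. We
exploit this with a monotone weight, as in the positive commutator methods of
scattering theory \cite{mourre}. Take $\delta=1$, $\Lambda=\lambda\arctan p$ and
$w=\langle p\rangle^{-1}$. The function $\tilde\psi=e^{-\Lambda}\psi$ evolves
with ${\cal L}-iF\lambda w^2+Z$, where $Z=e^{-\Lambda}We^\Lambda-W$. Hence the
time derivative of $\langle\tilde\psi,\hat Q\tilde\psi\rangle$ is the
expectation value of
\[
D-F\lambda\{w^2,\hat Q\}+i(Z^\dagger\hat Q-\hat QZ).
\]
Equation~(\ref{D}) gives $\|w^{-1}Dw^{-1}\|\le C(1+F)$, and (a) gives
$w^{\pm1}\hat Qw^{\mp1}=\hat Q+h{\cal O}(1)$. Therefore
\begin{equation}
\partial_t\langle\tilde\psi,\hat Q\tilde\psi\rangle\le
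\big[C(1+F+\zeta)-cF\lambda\big]\|w\tilde\psi\|^2,
\label{lyap}
\end{equation}
where $\zeta=\|w^{-1}Zw^{-1}\|$. Here $c$ and $C$ do not depend on $F$ or
$\lambda$.

To bound $\zeta$, write $\partial_XW=\int\tilde W(s)e^{isX}ds$, so that
\[
Z=\int\frac{\tilde W(s)}{is}
\left(e^{-\Lambda}e^{isX}e^\Lambda-e^{isX}\right)ds .
\]
The operator $e^{isX}$ shifts $p$ to $p'=p+q$, with $q=hs$. The angle
$\varphi=|\arctan p'-\arctan p|$ satisfies $\varphi\le\min(|q|,\pi)$ and
\[
\varphi\langle p\rangle\langle p'\rangle\le\pi|q|(1+|q|).
\]
For $\varphi\le\pi/2$, the last bound follows from
$\langle p\rangle\langle p'\rangle\sin\varphi=|q|$. Otherwise $p$ and $p'$ have
opposite signs and $|q|>1$, and it follows from
$\langle p\rangle\langle p'\rangle\le1+q^2$. Using
$|e^{\pm\lambda\varphi}-1|\le\lambda\varphi e^{\lambda\varphi}$, we obtain
\begin{equation}
\zeta\le\pi\lambda h\int\|\tilde W(s)\|(1+|s|)\,
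e^{\lambda\min(h|s|,\pi)}ds .
\label{zeta}
\end{equation}

Choose $\lambda$ to be a large multiple of $1+1/F$, such that the bracket in
Eq.~(\ref{lyap}) is at most $-1$ whenever $\zeta\le1$. By Eq.~(\ref{zeta}),
$\zeta\le1$ for all large $\ell$. For analytic profiles, by which we mean
$\|\tilde W(s)\|\le Ce^{-c|s|}$, it is enough that $\lambda h$ be below a fixed
constant. Integrating Eq.~(\ref{lyap}) then gives
\begin{equation}
\|U(t)\|\le Ce^{\pi\lambda},\qquad \int_0^\infty\|w\psi(t)\|^2dt<\infty .
\end{equation}
This is the stability claimed in (ii). The second inequality also excludes
trapped modes. For a weak gradient and an analytic profile, such as a Gaussian,
we have only required the Zeeman shift $F\ell$ across the condensate to exceed a
fixed multiple of $g_0$.

Next we determine the squeezing spectrum of a static source at fixed $F$. For
$\psi\propto e^{-i\Delta t}$ and $y=x-x_\Delta$, Eq.~(\ref{L}) becomes
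\begin{equation}
\psi''=(-\nu+g\sigma_1-Fy\sigma_3)\psi .
\label{two}
\end{equation}
For constant $g$ and $\nu$ this is the linear curve-crossing problem of
collision theory, which is of first order in momentum space \cite{zhu}:
\begin{equation}
iF\,\partial_p\psi(p)=\big[(p^2-\nu)\sigma_3+ig\sigma_2\big]\psi(p).
\label{mom}
\end{equation}
As $p\to\pm\infty$, the solutions behave as
$e^{-i\sigma_3(p^3/3-\nu p)/F}v_\pm+O(1/p)$. The matrix taking $v_-$ to $v_+$
belongs to ${\rm SU}(1,1)$, and we define $R(g,\nu)\ge0$ by writing its singular
values as $e^{\pm R}$. By stationary phase, the upper components of $v_-$ and
$v_+$ are the incoming and outgoing amplitudes of $|{+1}\rangle$ atoms on the
right. The lower components are the conjugate amplitudes of $|{-1}\rangle$ atoms
on the left. The $O(1/p)$ terms are square integrable and do not contribute to
these waves, which decay only as $|y|^{-1/4}$. Every bounded solution of
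Eq.~(\ref{two}) arises in this way, since its Fourier transform solves
Eq.~(\ref{mom}). A uniform condensate therefore has $r_\Delta=R$ at all
detunings.

For a finite condensate we must show that the distant parts of the profile do
not change this result. Let $Y$ be large. For $y\ge Y$, a rotation by the angle
$\vartheta=\frac12\arctan(g/Fy)$ brings the matrix in Eq.~(\ref{two}) to the
form ${\rm diag}(-k^2,\kappa^2)$, where
$k^2,\kappa^2=(F^2y^2+g^2)^{1/2}\pm\nu$. From the rotated components
$\chi_{1,2}$ we define four amplitudes by
\begin{align*}
\sqrt k\chi_1&=z_1+z_2,&(\sqrt k\chi_1)'&=ik(z_1-z_2),\\
\sqrt\kappa\chi_2&=z_3+z_4,&(\sqrt\kappa\chi_2)'&=\kappa(z_3-z_4).
\end{align*}
They obey exactly $z'=[{\rm diag}(ik,-ik,\kappa,-\kappa)+N]z$. The entries of
$N$ are bounded by multiples of $k^{-1/2}|(k^{-1/2})''|$, of the same expression
with $\kappa$, and of $|\vartheta'|+|\vartheta''|/k$. Hence
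$\|N\|\le C(y^{-3/2}+|g'|/y)$. Since $\int|g'|dx$ does not depend on $\ell$,
\begin{equation}
\int_y^\infty\|N\|\,dy'\le Cy^{-1/2}
\label{tail}
\end{equation}
for $y\ge Y$, uniformly in $\ell\ge1$ and $\Delta$.

We integrate the equation for $z_3$ from infinity and the other three from $Y$.
All the kernels then have modulus at most one, so by Eq.~(\ref{tail}) the
integral equation is a contraction for large $Y$. The solutions with bounded $z$
form a three-dimensional space and satisfy $\sup_{y\ge Y}|z|\le C|z(Y)|$. The
moduli $|z_{1,2}(y)|$ converge, with an error at most $Cy^{-1/2}|z(Y)|$, to
those of the outgoing and incoming amplitudes $B_+$ and $A_+$. The region
$y\le-Y$ is the mirror image, with the components exchanged, and defines $B_-$
and $A_-$. The scattering solutions are those admissible on both sides, so they
form a space of dimension at least $3+3-4=2$. Conservation of
${\rm Im}\,\psi^\dagger\psi'$ gives
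\begin{equation}
|B_+|^2-|B_-|^2=|A_+|^2-|A_-|^2 .
\label{flux}
\end{equation}

Take any sequence of sizes $\ell\to\infty$, detunings, and scattering solutions
with $|\psi|^2+|\psi'|^2=1$ at $y=0$. Along a subsequence, these initial data
converge, and so do $g(x_\Delta)$ and $\nu(x_\Delta)$. On bounded intervals the
solutions then converge to a nonzero solution of the uniform problem. By the
uniform estimates above, this is a scattering solution, and the four moduli
$|A_\pm|,|B_\pm|$ converge to its moduli. Its incoming amplitudes cannot both
vanish, because $v_-\neq0$. It follows that, for large $\ell$ and all $\Delta$,
a scattering solution is determined by its two incoming amplitudes. By
Eq.~(\ref{flux}), the input and output operators are then related by a
Bogoliubov transformation
\begin{equation}
\hat B_\pm=\alpha_\pm\hat A_\pm+\beta_\pm\hat A_\mp^\dagger,\qquad
|\beta_\pm|=\sinh r_\Delta ,
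\end{equation}
which turns the vacuum into a pure two-mode squeezed state. Applying the same
convergence to the solutions with $A_-=0$ shows that $r_\Delta$ tends to $R$ at
the limiting parameters. Applying it to constant profiles shows that $R$ is
continuous. As the sequence was arbitrary, Eq.~(\ref{spec}) follows.

It remains to estimate $R$ for $|\nu|<g$. In this case $|\epsilon|<g$ on the
single interval $|p|<p_0=\sqrt{g+\nu}$. In the variables $f_1=\psi_1-\psi_2$ and
$f_2=-i(\psi_1+\psi_2)$, Eq.~(\ref{mom}) reads $Ff_1'=(g+\epsilon)f_2$ and
$Ff_2'=(g-\epsilon)f_1$. On this interval, real solutions satisfy
\[
F(f_1f_2)'=(g+\epsilon)f_2^2+(g-\epsilon)f_1^2
\ge2\sqrt{g^2-\epsilon^2}\,f_1f_2 .
\]
Starting from $f_1=f_2$, we see that the transfer matrix across the interval has
norm at least $e^{J/F}$. Each adjacent interval of length $F/g$ changes $|\psi|$
by at most a factor $e$. Beyond these we diagonalize $A$ with
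$e^{\theta_0\sigma_1}$, where $\tanh2\theta_0=-g/\epsilon$. The only term which
then changes the norm is $\theta_0'\sigma_1$, and $\theta_0$ tends monotonically
to zero. Each half-line therefore changes $|\psi|$ by at most the factor
$e^{2|\theta_0|}=[1+2g/(\epsilon-g)]^{1/2}$, evaluated at $|p|=p_0+F/g$, where
$\epsilon-g\ge2p_0F/g$. Combining the five factors gives Eq.~(\ref{Rlow}) and
completes the proof of (ii).

The squeezing spectrum is thus an image of the condensate. A flat region of
length $L$ gives a flat band of width $FL$. By Eq.~(\ref{Rlow}) we can first
choose $F$ to obtain any squeezing, and then choose $L$ to obtain any bandwidth,
without increasing $g_0$.

We turn to the maximal rate. On positive invertible operators which differ from
the identity by a trace-class operator,
$d(P,P')=\|\ln(P^{-1/2}P'P^{-1/2})\|_1$ is a metric. It is invariant under
$P\to U^\dagger PU$, and its line element is $\|P^{-1/2}dP\,P^{-1/2}\|_1$
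\cite{bhatia}. We join $1$ to $U^\dagger U$ by going first to $\hat Q(0)$, then
along the path $U^\dagger(t)\hat Q(t)U(t)$, and from its end point to
$U^\dagger U$. The first and last steps have length
$\|\ln\hat Q\|_1\le C\ell$, so Eq.~(\ref{EN}) gives
\begin{equation}
2E_N(T)\le C\ell+\int_0^T\|\hat Q^{-1/2}D\hat Q^{-1/2}\|_1\,dt .
\end{equation}
Since $\hat S\hat Q\hat S=1+h{\cal O}(1)$, the integrand is at most
$(1+Ch)\|\hat SD\hat S\|_1$. By Eq.~(\ref{D}), the leading symbol of
$\hat SD\hat S$ is $2(\gamma\sigma_2-F\partial_p\theta\,\sigma_1)$. Using (b)
and (c), we find for $0\le F\le1$
\begin{equation}
\limsup_{T\to\infty}\frac{E_N(T)}T\le\frac\ell\pi\sup_\tau
\int(\gamma+F|\partial_p\theta|)\,dXdp+C_\delta .
\label{finiteF}
\end{equation}
We divide by $\ell$ and take $\ell\to\infty$, $F\to0$ and $\delta\to0$, in this
order. The function (\ref{gamma}) is jointly continuous in $g,\epsilon,\delta$
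down to $\delta=0$, where it equals $\sqrt{g^2-\epsilon^2}$ for $|\epsilon|<g$
and zero otherwise. The law of cosines for the triangle with vertices $0$ and
$\epsilon\pm g+i\delta$ gives $\gamma\le g$, and the mean value theorem gives
$\gamma\le Cg/\epsilon^2$ for $|\epsilon|\ge2$. Hence
$\int\gamma\,dXdp\to\int J\,dX$ uniformly in $\tau$, which proves
Eq.~(\ref{upper}).

To optimize the potential, write $J=g^{3/2}I(u)$ with $u=\nu/g$. For $u\le-1$ we
have $I=0$. For $u\ge1$, the function
$I=\int_{-1}^1[(1-s^2)/(u+s)]^{1/2}ds$ decreases. In between, the substitution
$p=p_0\cos\varphi$ gives
\begin{equation}
I=\tfrac{2\sqrt2}3\left[(1-u){\sf K}+2u{\sf E}\right],\quad
I'=\sqrt2\,(2{\sf E}-{\sf K}),
\end{equation}
where ${\sf K}$ and ${\sf E}$ are the complete elliptic integrals with squared
modulus $(1+u)/2$. As $I'$ decreases, the unique maximum lies at
${\sf K}=2{\sf E}$. There $u=u_*\simeq0.652$ and ${\sf K}\simeq2.321$, which
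gives Eq.~(\ref{opt}) with $c_*=4{\sf K}/3\pi$.

For the static source with $\nu=u_*g$, Eq.~(\ref{spec}) gives
\[
\liminf_{\ell\to\infty}\frac\Gamma\ell\ge\frac1\pi\int_{-X_0}^{X_0}FR\,dX
\]
for every $X_0$. Since $u_*<1$, Eq.~(\ref{Rlow}) applies wherever $g>0$. By
Fatou's lemma, the right-hand side is then at least $\Gamma_*/\ell$ in the limit
$F\to0$ followed by $X_0\to\infty$. Conversely, the beams emitted up to time $T$
are subsystems of the two fields, and discarding the rest cannot increase the
negativity. Thus $\Gamma\le\limsup_TE_N(T)/T$, and Eq.~(\ref{upper}) completes
the proof of (iii). The same optimum holds for the entropy of entanglement. For
each pair of modes this lies between $2r-2\ln2$ and $2r$, and the difference
contributes only $O(FX_0)$ to the last integral.

As an illustration, consider sodium with $g_0=2\times10^4\,{\rm s}^{-1}$, a
coupling of the size assumed in Ref.~\cite{duan}. Our unit of length is then
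$0.26\,\mu$m. For a rough estimate we use the WKB approximation
$\cosh R\approx e^{J/F}$ to Eq.~(\ref{mom}). At $u=u_*$, the squeezing
$R\approx2$ quoted in Ref.~\cite{duan} requires $F\approx1.65$, or about
$300\,$G/cm. A flat region of $10\,\mu$m then gives a band of about $60g_0$, to
be compared with at most $2g_0/\sinh2\approx0.55g_0$ in the original scheme. An
experiment could first check that the gradient turns exponential spin relaxation
into a steady loss, and then compare the energy spectrum of a beam with the
density profile through Eq.~(\ref{spec}).

These results have a definite range of validity. As in Ref.~\cite{duan}, the
Hamiltonian (\ref{H}) treats the condensate as a given classical field. Its line
density must therefore be much larger than that of the beams, which is about
$\sqrt{FL}\sinh^2R/2\pi$, or $60\,\mu{\rm m}^{-1}$ in the example. This limits
how far $R$ and $L$ can be increased in practice. We have not evaluated the
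constant in the stability condition or the speed of convergence in
Eq.~(\ref{spec}). Finally, the optimality in (iii) is asymptotic and refers to
smooth sources with weak forces. At finite $F$ the bound is
Eq.~(\ref{finiteF}), and optical lattices and rapid modulations are not covered.

In summary, we have shown that a field gradient turns a long condensate of any
smooth shape into a stable source of two separated, purely two-mode squeezed
atomic beams. The gradient sets the squeezing, and the length then sets the
bandwidth. With a suitable level shift and a weak gradient, the beams carry away
entanglement as fast as any slowly varying source with the same coupling can
create it.

\end{document}
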